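\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Energy Efficient Scheduling via a Poisson Coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bampis, Kononov, Letsios, Lucarelli and
Sviridenko that preemptive non-migratory speed scaling on fully heterogeneous
processors can be approximated within $(1+\eps)\tilde B_\alpha$, where
$\tilde B_\alpha$ is the generalized Bell number. We solve one linear program of
polynomial size and assign the jobs to processors independently at random. No
time slots or configurations are needed. One constraint of the program makes the
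random assignment a conditional expectation of independent Poisson variables,
and the bound then follows from Jensen's inequality. The proof is self-contained
and covers all real exponents $\alpha_i\ge1$. We also show how the same argument
analyzes the original configuration algorithm.
\end{abstract}

\section{Introduction}

A speed-scalable processor saves energy by running slowly, while deadlines force
it to run fast. In the model of Yao et al.~\cite{YDS}, running at speed $s$ draws
power $s^\alpha$, and energy is power integrated over time. When several unlike
processors are available, a scheduler must also decide where each job runs.

We study the \emph{fully heterogeneous} version of this problem. There are $n$
jobs, forming a set $\mathcal J$, and $m$ processors, forming a set $\mathcal P$.
Processor $i$ draws power $s^{\alpha_i}$ at speed $s$, where $\alpha_i\ge1$ is a
real constant. If job $j$ is placed on processor $i$, it must receive $w_{i,j}$
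units of work inside the \emph{window} $(r_{i,j},d_{i,j}]$. A processor executes
one job at a time. Jobs may be preempted, but may not migrate between processors.
The total energy is to be minimized.

The main theorem of Bampis et al.~\cite[Theorem~1]{BKLLS} gives, for every
$\eps\in(0,1)$, a randomized algorithm that runs in time polynomial in the input
size and $1/\eps$ and whose expected energy is at most
\begin{equation}\label{eq:old}
\Big(\Big(1+\frac{\eps}{1-\eps}\Big)\Big(1+\frac{2}{n-2}\Big)\Big)^{\alpha}
\tilde B_\alpha
\end{equation}
times the optimum. Here $\alpha=\max_i\alpha_i$, and $\tilde B_\alpha$ is the
$\alpha$-th moment of a Poisson variable of mean~$1$. The purpose of this paper
is to prove that theorem more simply.

\subsection{Related Work}

The single-processor problem is solved exactly in~\cite{YDS}. For identical
processors without migration, Albers et al.~\cite{AMS} showed
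$\mathcal{NP}$-hardness, and Greiner et al.~\cite{GNS} obtained the Bell number
$B_{\lceil\alpha\rceil}$ as a ratio by assigning jobs at random.

The proof in~\cite{BKLLS} has three parts. (We refer throughout to its arXiv
version.) It first aligns an optimal schedule with job-dependent time slots, by
counting the preemptions of the Earliest Deadline First (EDF) policy. It then
solves an exponential configuration linear program (LP), through a second,
compact LP and a decomposition into matchings. Finally, it analyzes the rounding
by a chain of moment estimates, one of which is the extremal theorem of
Hoeffding and of Berend and Tassa~\cite{BT}. Later work on non-preemptive
scheduling~\cite{BLL,CLMM} reuses this analysis, in~\cite{BLL} together with a
time discretization of Huang and Ott~\cite{HO}.

The closest later work is that of Makarychev and Sviridenko~\cite{MS}. Their
decoupling theorem says that if $Y_1,\dots,Y_n\ge0$ are arbitrary, and
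$X_1,\dots,X_n$ are independent with the same marginals, then
$\E\varphi(\sum_jX_j)\le\E\varphi(N\sum_jY_j)$ for convex $\varphi$, where $N$ is
an independent Poisson variable of mean~$1$. This theorem can replace the third
part above. It needs a proof of its own, however, and it leaves the first two
parts in place.

Programs indexed by the intervals between consecutive release dates and
deadlines are standard for a single processor and for migratory scheduling; see
\cite{KK,BG,ABKL}, and \cite{ABLLS} for a compact LP with heterogeneous power
functions.

\subsection{Notation}

We write $OPT$ for the optimal energy and $D_{i,j}=d_{i,j}-r_{i,j}$ for the length
of a window. Works, release dates and deadlines are rational. We discard jobs
that need no work on some processor, and we omit pairs $(i,j)$ with infinite work
or an empty window, so that $0<w_{i,j}<\infty$ and $D_{i,j}>0$. The release dates
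and deadlines on processor $i$ cut its time horizon into a set $\mathcal I_i$ of
at most $2n-1$ intervals, and $|I|$ is the length of an interval $I$. The
generalized Bell number $\tilde B_\alpha=e^{-1}\sum_{k\ge1}k^\alpha/k!$ is
increasing in $\alpha$.

\subsection{Our Contribution}

We prove the theorem with ratio
$(1-\eps)^{-\alpha}\tilde B_\alpha=(1+\frac{\eps}{1-\eps})^\alpha\tilde B_\alpha$,
which is \eqref{eq:old} without the factor that depends on $n$. The whole proof
consists of Proposition~\ref{prop:main}, Lemma~\ref{lem:lp} and
Theorem~\ref{thm:main}. It uses Jensen's inequality, the definition-level
properties of Poisson variables, and polynomial-time linear programming.
Table~\ref{tbl} compares it with the original.

The simplification comes from the constraint that a job assigned to a processor
to the extent $x$ may occupy at most a fraction $x$ of any interval there. This is
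exactly what is needed to couple the assignment with Poisson variables. We can
therefore round the assignment itself, and never have to choose when a job runs
inside an interval. As a result the slots, the configurations and the
decomposition all disappear.

Two ideas are borrowed. Reserving a share $\eps/n$ of the processor for each job
comes from~\cite[Lemma~1]{BKLLS}. Comparing Bernoulli with Poisson variables, and
conditioning on the sum of the latter, is the mechanism of~\cite{MS}.
Proposition~\ref{prop:main} could be deduced from their theorem, and we do not
claim the inequality as new. We give a direct proof in the form that fits our LP.

The theorem of~\cite{BKLLS} is worded for one particular algorithm. In
Section~\ref{sec:conf}, which is not needed for Theorem~\ref{thm:main}, we prove
the same ratio for that algorithm as well.

\begin{table}[t]
\centering\small
\begin{tabular}{l||p{6.1cm}|p{4.9cm}}
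 & \cite{BKLLS} & This paper\\ \hline\hline
Discretization & time slots, EDF, counting preemptions
 & rounding one number per job\\ \hline
Relaxation & configuration LP, compact LP, decomposition into matchings
 & one LP\\ \hline
Variables & $O(mn^7/\eps^2)$ in the compact LP & $O(mn^3/\eps)$\\ \hline
Rounding & Minkowski, splitting of probabilities, power means,
 Hoeffding--Berend--Tassa, comparison of Poisson moments
 & one coupling, Jensen twice
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tbl}
\end{table}

\section{A Technical Probabilistic Proposition}

Proposition~\ref{prop:main} compares the power of one processor after rounding,
on the left, with what the LP pays for it, on the right.

\begin{proposition}\label{prop:main}
Let $\alpha\ge1$, and let $\xi_1,\dots,\xi_n$ be independent $\{0,1\}$-valued
random variables with means $x_j>0$. For each $j$, let $s$ range over a finite set
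of nonnegative reals, and let the numbers $z_{j,s}\ge0$ satisfy
$\sum_s z_{j,s}\le x_j$ for all $j$ and $\sum_{j,s}z_{j,s}\le1$. Then
\[
\E\Big[\Big(\sum_{j,s}s\,z_{j,s}\frac{\xi_j}{x_j}\Big)^{\alpha}\Big]
\le\tilde B_\alpha\sum_{j,s}s^\alpha z_{j,s}.
\]
\end{proposition}

\begin{proof}
Take independent Poisson variables $N_{j,s}$ of mean $z_{j,s}$, and one more of
mean $1-\sum_{j,s}z_{j,s}$. Their total $N$ is Poisson of mean $1$. Given $N$, the
variable $N_{j,s}$ is binomial with parameters $N$ and $z_{j,s}$, so
$\E[N_{j,s}\mid N]=z_{j,s}N$.

The event $\{\sum_sN_{j,s}>0\}$ has probability at most $\sum_sz_{j,s}\le x_j$.
Enlarge it to an event of probability exactly $x_j$, using a separate independent
coin for each $j$. The indicators of the enlarged events are independent with
means $x_j$, so we may take them to be the $\xi_j$. Now $N_{j,s}$ vanishes when
$\xi_j=0$, has mean $z_{j,s}$, and the pair $(N_{j,s},\xi_j)$ is independent of
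the other indicators. Hence
\[
\E[N_{j,s}\mid\xi_1,\dots,\xi_n]=z_{j,s}\frac{\xi_j}{x_j}.
\]
It follows that
\[
\E\Big[\Big(\sum_{j,s}s\,z_{j,s}\frac{\xi_j}{x_j}\Big)^{\alpha}\Big]
\le\E\Big[\Big(\sum_{j,s}sN_{j,s}\Big)^{\alpha}\Big]
\le\E\Big[N^{\alpha-1}\sum_{j,s}s^\alpha N_{j,s}\Big]
=\E[N^\alpha]\sum_{j,s}s^\alpha z_{j,s}.
\]
The first step is the conditional Jensen inequality. The second is Jensen's
inequality for a sum of at most $N$ terms, in which $s$ occurs $N_{j,s}$ times for
each $j$. The last step conditions on $N$.
\end{proof}

\section{Heterogeneous Multiprocessor without Migrations}

In this section we write down the LP, bound its value, and round it.

\subsection{Linear Programming Relaxation}

Fix a rational $\eps\in(0,1)$ and let $K=\lceil n/\eps\rceil$. On processor $i$,
we allow job $j$ the $K$ speeds at which it would take a multiple of $D_{i,j}/K$
time units:
\[
V_{i,j}=\Big\{\frac{w_{i,j}}{kD_{i,j}/K}\;:\;k=1,\dots,K\Big\}.
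\]
The variable $x_{i,j}\ge0$ is the extent to which $j$ is assigned to $i$. For each
$I\in\mathcal I_i$ inside the window of $j$ and each $s\in V_{i,j}$, the variable
$z_{i,j,I,s}\ge0$ is the fraction of $I$ in which $i$ runs $j$ at speed $s$. All
sums range over the variables that exist.
\begin{align}
\min\ \sum_{i,j,I,s}|I|\,s^{\alpha_i}z_{i,j,I,s}&\notag\\
\sum_i x_{i,j}&=1 &&\forall j\label{c:assign}\\
\sum_{I,s}|I|\,s\,z_{i,j,I,s}&=w_{i,j}x_{i,j} &&\forall i,j\label{c:work}\\
\sum_{j,s}z_{i,j,I,s}&\le1 &&\forall i,I\label{c:cap}\\
\sum_{s}z_{i,j,I,s}&\le x_{i,j} &&\forall i,j,I\label{c:key}
\end{align}
Constraints \eqref{c:assign} and \eqref{c:work} say that every job is assigned and
executed. Constraints \eqref{c:cap} and \eqref{c:key} are the two hypotheses of
Proposition~\ref{prop:main}. The program has $O(mn^2K)$ variables and $O(mn^2)$
constraints.

\begin{lemma}\label{lem:lp}
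The LP has a feasible solution of cost at most $(1-\eps)^{1-\alpha}\,OPT$.
\end{lemma}

\begin{proof}
Consider a job $j$ in an optimal schedule. Say that it runs on processor $i$ for
total time $p_j$ and occupies a fraction $\theta_{j,I}$ of each
$I\in\mathcal I_i$. By Jensen's inequality, it consumes energy at least
$w_{i,j}^{\alpha_i}/p_j^{\alpha_i-1}$.

Round $(1-\eps)p_j$ up to the nearest multiple $p_j'$ of $D_{i,j}/K$. Then
$0<p_j'\le D_{i,j}$, so $s_j=w_{i,j}/p_j'$ belongs to $V_{i,j}$. Set $x_{i,j}=1$
and, for every $I$ in the window,
\[
z_{i,j,I,s_j}=(1-\eps)\theta_{j,I}+\frac{p_j'-(1-\eps)p_j}{D_{i,j}}.
\]
Do this for every job, and set all other variables to zero. Clearly
\eqref{c:assign} holds. The last fraction is less than $1/K\le\eps/n$, and
$\sum_j\theta_{j,I}\le1$ on each processor. This gives \eqref{c:cap}, and hence
\eqref{c:key}. Also $\sum_I|I|z_{i,j,I,s_j}=p_j'$, which gives \eqref{c:work}.
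Job $j$ costs $w_{i,j}^{\alpha_i}/(p_j')^{\alpha_i-1}$, and
$p_j'\ge(1-\eps)p_j$ yields the bound.
\end{proof}

\subsection{Randomized Rounding}

Each job picks a processor, and its fractional workload there is scaled up to a
whole job.

\begin{algorithm}[h!]
\caption{}\label{algo}
\begin{algorithmic}[1]
\STATE Solve the LP.
\STATE Independently for each job $j$, assign $j$ to processor $i$ with
probability $x_{i,j}$.
\STATE If $j$ is assigned to $i$, give it $|I|\sum_s s\,z_{i,j,I,s}/x_{i,j}$ units
of work in each interval $I\in\mathcal I_i$ of its window.
\STATE In each $I\in\mathcal I_i$, let processor $i$ execute these pieces one after
another, at the constant speed that exactly fills $I$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\alpha_i\ge1$ for all $i$, and let $\eps\in(0,1)$. In time polynomial in the
input size and $1/\eps$, Algorithm~\ref{algo} returns a feasible preemptive
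non-migratory schedule of expected energy at most
$(1-\eps)^{-\alpha}\tilde B_\alpha\,OPT$.
\end{theorem}

\begin{proof}
By \eqref{c:work}, a job $j$ assigned to $i$ receives exactly $w_{i,j}$ units of
work, all inside its window. So the schedule is feasible.

Fix $i$ and $I\in\mathcal I_i$, and let $\xi_j$ indicate that $j$ is assigned to
$i$. The speed of $i$ during $I$ is $\sum_{j,s}s\,z_{i,j,I,s}\,\xi_j/x_{i,j}$,
where we sum over the jobs with $x_{i,j}>0$. By \eqref{c:cap}, \eqref{c:key} and
Proposition~\ref{prop:main}, the expected energy of $i$ during $I$ is at most
\[
\tilde B_{\alpha_i}\sum_{j,s}|I|\,s^{\alpha_i}z_{i,j,I,s}.
\]
Summing over $i$ and $I$ bounds the expected energy by $\tilde B_\alpha$ times the
cost of the LP solution.

The LP has polynomial size and rational constraints. Its objective coefficients
may be irrational, so in Line~1 we round them up to rationals, by a factor of at
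most $(1-\eps)^{-1}$. By Lemma~\ref{lem:lp}, the solution found costs at most
$(1-\eps)^{-\alpha}OPT$.
\end{proof}

\subsection{Configuration Linear Programming Relaxation}\label{sec:conf}

The approximation result is now proved. For completeness, we derive the same
guarantee for the algorithm of~\cite{BKLLS} itself.

That algorithm cuts each window into $L=\lceil n^3/\eps\rceil$ equal \emph{slots}.
A \emph{configuration} of job $j$ is a processor together with a nonempty set of
slots of $j$ on it, during which $j$ is completed at constant speed. The
configuration LP chooses a distribution over the configurations of each job. For
every processor $i$ and time $t$, the probabilities that the jobs cover $(i,t)$
must sum to at most $1$. The objective is the sum of the expected energies of the
configurations. The algorithm solves this LP, samples the configurations
independently, and runs each processor at the sum of the speeds of the
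configurations that cover it. Between consecutive slot endpoints, the pieces are
executed one after another.

\begin{theorem}\label{thm:conf}
The configuration algorithm also satisfies the conclusion of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We use systematic sampling~\cite{Madow}: \emph{every $u\in[0,1]^L$ with integer
sum $q$ is the vector of inclusion probabilities of a random set of exactly $q$
slots, with at most $L$ possible outcomes.} Indeed, lay half-open segments of
lengths $u_1,\dots,u_L$ end to end on $[0,q)$, draw $U$ uniformly from $[0,1)$,
and select the segments that meet $U+\mathbb Z$.

\emph{Solving the LP.} Let $y_{i,j,q}$ be the probability that $j$ uses $q$ slots
on $i$, and let $y_{i,j,q,\ell}$ be the probability that, in addition, slot $\ell$
is one of them. The objective and the polynomially many distinct constraints are
linear in these quantities, which satisfy
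\[
0\le y_{i,j,q,\ell}\le y_{i,j,q},\qquad \sum_\ell y_{i,j,q,\ell}=q\,y_{i,j,q}.
\]
Conversely, systematic sampling with $u_\ell=y_{i,j,q,\ell}/y_{i,j,q}$ realizes any
such numbers by polynomially many configurations. So it suffices to solve an LP
of polynomial size, rounding its objective as before.

\emph{Value of the LP.} Take $i$, $p_j$ and $\theta_{j,I}$ as in the proof of
Lemma~\ref{lem:lp}. For a slot $\ell$ of $j$, put
$u_{j,\ell}=(1-\eps)\theta_{j,I}+\eps/n$ if the slot lies inside some
$I\in\mathcal I_i$, and $u_{j,\ell}=\eps/n$ otherwise. At any processor and time,
these numbers sum to at most $1$ over the jobs. At most $2n-2$ slots of $j$ are of
the second kind, so
\[
\sum_\ell u_{j,\ell}\ \ge\ (1-\eps)\frac{p_jL}{D_{i,j}}-(2n-2)+n^2
\ \ge\ (1-\eps)\frac{p_jL}{D_{i,j}}+1 .
\]
Scale $u_j$ down until its sum is $\lceil(1-\eps)p_jL/D_{i,j}\rceil$, and apply
systematic sampling. The result is a feasible solution in which every
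configuration of $j$ lasts at least $(1-\eps)p_j$. Its cost is therefore at most
$(1-\eps)^{1-\alpha}OPT$.

\emph{Rounding.} Fix $(i,t)$, and consider the jobs that cover it with probability
$x_j>0$. The speed of $i$ at time $t$ is distributed as $\sum_j\xi_jS_j$. Here
$\xi_j$ is Bernoulli of mean $x_j$, the variable $S_j$ has the law of the speed of
$j$ given that it covers $(i,t)$, and all these variables are independent.
Condition on the $S_j$ and apply Proposition~\ref{prop:main} with the single speed
$S_j$ for job $j$ and $z_{j,S_j}=x_j$. Averaging over the $S_j$, the expected power
is at most $\tilde B_{\alpha_i}\sum_jx_j\E[S_j^{\alpha_i}]$. Integrating over $t$
and summing over $i$ gives at most $\tilde B_\alpha$ times the LP cost.
\end{proof}

\section{Conclusions}

The generalized Bell bound for heterogeneous speed scaling follows from one small
LP and one coupling. We have treated only the main theorem of~\cite{BKLLS}, and
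not its results on migration, non-preemptive scheduling, job shops or routing.
The constant in Proposition~\ref{prop:main} cannot be lowered, as one sees by
taking a single speed, $z_{j,s}=x_j=1/n$ and $n\to\infty$. It would be interesting
to know whether a correlated assignment of the jobs, or a stronger relaxation,
can beat $\tilde B_\alpha$.

\end{document}
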